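\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\bs}{\bar\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}

\title[Kolmogorov equations of filtering and the Dini condition]{Kolmogorov equations of nonlinear filtering on spaces of measures: the sharp Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

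\begin{document}
\begin{abstract}
We consider the backward Kolmogorov equations, posed on spaces of measures, of the Zakai and Kushner--Stratonovich equations with correlated noise. For bounded coefficients and a nondegenerate signal, we prove that they have a unique classical solution whenever the coefficients are Dini continuous in space. Previous results required Lipschitz coefficients in the signal. Before the final time, no spatial smoothness of the derivatives of the terminal datum is needed.

We also prove that the Dini condition is optimal. In every dimension, existence fails if any one coefficient is allowed a modulus of continuity that is not Dini.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine how regular the coefficients of a filtering model must be for the backward Kolmogorov equations of the filter to have classical solutions. For bounded coefficients and a nondegenerate signal the answer is Dini continuity, as it is for parabolic equations in $\R^d$.

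Equations on spaces of measures have been studied mainly in connection with mean field problems. Without common noise, classical solutions are constructed in \cite{BLPR} for smooth coefficients and in \cite{CF} for H\"older coefficients and elliptic noise. Common noise produces second derivatives in the measure. Classical solutions of nonlinear equations of this kind are obtained in \cite{CDLL} and, recently, in \cite{DM}, for a common noise with constant coefficient. For viscosity solutions of equations arising in filtering, see \cite{M2,BEHZ}.

In the filtering problem, a signal $X$ in $\R^d$ is observed through a process $Y$ in $\R^m$, where
\[
\mathrm dX_t=f\de t+\sigma\de W_t+\bs\de B_t,\qquad \mathrm dY_t=h\de t+\mathrm dB_t,
\]
and the coefficients are evaluated at $(t,X_t)$. Put $a=\sigma\sigma^\top$ and
\[
A_t\psi=f\cdot D\psi+\tfrac12(a+\bs\bs^\top):D^2\psi,\qquad G_t\psi=h\psi+\bs^\top D\psi .
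\]
The unnormalized and the normalized filter solve, respectively, the Zakai and the Kushner--Stratonovich equation
\begin{align}
\mathrm d\rho_t(\psi)&=\rho_t(A_t\psi)\de t+\rho_t(G_t\psi)\cdot\mathrm dY_t,\label{Z}\\
\mathrm d\Pi_t(\psi)&=\Pi_t(A_t\psi)\de t+\big(\Pi_t(G_t\psi)-\Pi_t(h)\Pi_t(\psi)\big)\cdot\mathrm dI_t,\label{KS}
\end{align}
where $Y$ and $I$ are Brownian motions under suitable probabilities. The corresponding Kolmogorov equations are
\begin{align}
\partial_su+\LL_su&=0,&u(T,\cdot)&=\Phi&&\text{on finite positive measures},\label{KZ}\\
\partial_su+\LL^{KS}_su&=0,&u(T,\cdot)&=\Phi&&\text{on probability measures},\label{KKS}
\end{align}
with
\begin{align*}
\LL u(\mu)&=\mu\big(A\,\delta u(\mu)\big)+\tfrac12\,\mu\otimes\mu\big(G_x\cdot G_y\,\delta^2u(\mu)\big),\\
\LL^{KS}u(\pi)&=\pi\big(A\,\delta u(\pi)\big)+\tfrac12\,\pi\otimes\pi\big((G_x-\pi(h))\cdot(G_y-\pi(h))\,\delta^2u(\pi)\big).
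\end{align*}
Here $\delta u(\mu,x)$ and $\delta^2u(\mu,x,y)$ are the linear functional derivatives, and $G_x$, $G_y$ denote $G$ acting on $x$, $y$.

These two equations were introduced by Martini \cite{M1}. His main theorems state their classical well-posedness when $f,\sigma,\bs$ are bounded and Lipschitz, $a$ is uniformly elliptic and $h$ is bounded. To our knowledge, classical solvability has not been established under weaker regularity assumptions.

Our main results are the following. In the first two, the coefficients are bounded and $a$ is uniformly elliptic.
\begin{enumerate}
\item If $f,a,\bs,h$ are Dini continuous in space, then \eqref{KZ} and \eqref{KKS} have a unique classical solution (Theorems \ref{thm:Z} and \ref{thm:KS}). This covers every H\"older exponent. If $\delta\Phi$ and $\delta^2\Phi$ are only continuous, there is still a unique solution that is classical for $s<T$.
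\item For every modulus of continuity that is not Dini, and for each of the four coefficients, there is a model in which that coefficient has the given modulus, the other three are smooth, and neither equation has a classical solution for a fixed smooth $\Phi$ (Theorem \ref{thm:sharp}). For $d\ge2$ the coefficients can be taken independent of time.
\item Ellipticity can be dropped if $f,\sigma,\bs,h$ have two bounded continuous spatial derivatives. This case is elementary, and it is the starting point of our construction.
\end{enumerate}

The formulation in \cite{M1} differs from ours in three respects, and in each of them a correction is needed. First, $h$ is only Borel in \cite{M1}, whereas by (2) even uniform continuity is insufficient. Second, all the derivatives of a solution of \eqref{KZ} are there required to be bounded, whereas we allow polynomial growth in the total mass. Third, the class used there involves $D_x^2\delta^2u$, which does not occur in the equations and which we omit. Proposition \ref{prop:class} shows that the last two requirements cannot be met in general, even for a Brownian signal and a Lipschitz $h$.

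The difficulty in (1) is the following. If $Z(x)$ is the solution of \eqref{Z} starting from the Dirac mass at $x$, then $\delta u(\mu,x)=\E\langle Z(x),\delta\Phi(\rho_T)\rangle$. The test function depends on the same noise as $Z(x)$, so the regularity of $\E Z(x)$ does not suffice. The Schauder theory of Du and Liu \cite{DL} gives two derivatives of solutions of stochastic parabolic equations, but it assumes that $\bs$ and $h$ are of class $C^{1+\alpha}$. (For Schauder estimates for backward stochastic equations, see \cite{LTY}.) We differentiate $Z(x)$ only once. The second moment of $D_xZ(x)$ is a second derivative of the heat kernel of the two-point motion, and hypercontractivity improves this to a moment of order $p>2$. This controls $D_xD_y\delta^2u$. We then bound $D_x^2\delta u$ by adding to $\rho$ a small multiple of a Gaussian filter with frozen coefficients.

Several of the tools are borrowed. The two-point motion is standard in uniqueness proofs for filtering equations and in the theory of flows of kernels \cite{LH,LR}. Rescaling the noise through the Wiener chaos goes back at least to \cite{LoR}. The discretization in Section \ref{sec:approx} is a $C^2$ version of the one in \cite{CKLS}. The deterministic estimates in the Appendix are of classical type; see \cite{DKL} for Gaussian bounds under Dini conditions.

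Optimality is meant among conditions expressed by a modulus of continuity. We do not determine the threshold for time-independent coefficients when $d=1$, and we do not treat unbounded coefficients.

Sections \ref{sec:calc} and \ref{sec:approx} contain the differential calculus and an approximation lemma. The hypotheses are stated in Section \ref{sec:filt}. Section \ref{sec:ito} is devoted to the It\^o formula and to the derivative of $Z(x)$. Equations \eqref{KZ} and \eqref{KKS} are solved in Sections \ref{sec:Z} and \ref{sec:KS}, and the counterexamples are in Section \ref{sec:sharp}.

\subsection{Notation and preliminaries}
We write $\M$ for the finite positive measures on $\R^d$, $\M_*=\M\setminus\{0\}$, and $\PP$ for the probability measures, all with the weak topology. The mass of $\mu$ is $|\mu|$, and $\mu(\psi)=\langle\mu,\psi\rangle=\int\psi\de\mu$. We put $\|\psi\|_j=\sum_{i\le j}\sup|D^i\psi|$ and, for functions of two variables,
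\[
\|\Psi\|_{(j)}=\sum_{i,i'\le j}\sup|D_x^iD_y^{i'}\Psi|,\qquad j=0,1.
\]
An extra subscript $R$ restricts the variables to the ball $B_R$. The centred Gaussian density with covariance $S$ is $g_S$, and $g_r=g_{rI}$.

Functions $F_n$ on a metric space \emph{converge continuously} if $F_n(\xi_n)$ converges for every convergent sequence $\xi_n$. The limit function is then continuous, and the convergence is uniform on compact sets.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(r)r^{-1}\de r<\infty$. When $\omega$ is Dini, we assume without loss of generality that $\omega(r)\ge r$, and we set
\[
\theta(r)=\omega(\sqrt r)/r,\qquad\Theta(\tau)=\int_0^\tau\theta(r)\de r .
\]
Then $\theta$ is nonincreasing, $\Theta(\tau)\to0$ as $\tau\to0$, and $\omega(|y|)\le\omega(\sqrt r)(1+|y|/\sqrt r)$. Also $\int_0^Te^{-\beta r}\theta(r)\de r\to0$ as $\beta\to\infty$, so Gronwall's lemma holds for bounded functions and the kernel $\theta$.

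\section{Differential calculus on spaces of measures}\label{sec:calc}

Let $\MM$ be one of $\M$, $\M_*$, $\PP$, with the weight $w(\mu)$ equal to $1+|\mu|$, $|\mu|+|\mu|^{-1}$, $1$, respectively. A continuous function $\delta u$ on $\MM\times\R^d$, bounded by a multiple of a power of $w$, is a \emph{linear functional derivative} of $u$ if
\begin{equation}\label{lf}
u(\mu')-u(\mu)=\int_0^1\big\langle\mu'-\mu,\delta u(\mu+t(\mu'-\mu))\big\rangle\de t,\qquad\mu,\mu'\in\MM .
\end{equation}
The derivative of $\delta u(\cdot,x)$ is denoted by $\delta^2u(\mu,x,y)$. On the cones $\M$ and $\M_*$ these are partial derivatives of $(t,t')\mapsto u(\mu+t\delta_x+t'\delta_y)$. Hence they are unique there, and $\delta^2u$ is symmetric.

\begin{definition}
Set
\begin{align*}
[u]_0(\mu)&=|u(\mu)|+\|\delta u(\mu)\|_0+\|\delta^2u(\mu)\|_{(0)},\\
[u]_2(\mu)&=|u(\mu)|+\|\delta u(\mu)\|_2+\|\delta^2u(\mu)\|_{(1)}.
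\end{align*}
For $j\in\{0,2\}$, we write $u\in\DD^j(\MM)$ if the functions entering $[u]_j$ exist and are jointly continuous, and $[u]_j\le Cw^k$ for some $C,k\ge0$.

A function $u(s,\mu)$ is \emph{regular} on a compact interval $J$ if $\partial_su$ and the functions entering $[u(s)]_2$ are jointly continuous in all variables, and $|\partial_su|+[u(s)]_2\le Cw^k$ on $J\times\MM$.
\end{definition}

Thus $[u]_2$ involves only derivatives that can appear in $\LL u$. The class $\DD^2$ contains the class $\mathrm{C^2_L}$ of \cite{M1}; see also Remark \ref{rem:M2}. The next lemma reduces \eqref{KKS} to \eqref{KZ}.

\begin{lemma}\label{lem:hom}
For $u\colon\PP\to\R$ put $\tilde u(\mu)=|\mu|u(\pi)$, where $\pi=\mu/|\mu|$. Then $u\in\DD^j(\PP)$ if and only if $\tilde u\in\DD^j(\M_*)$, and the same equivalence holds for regularity on $J$. For $j=2$ we have $\LL\tilde u(\mu)=|\mu|\,\LL^{KS}u(\pi)$.
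\end{lemma}

\begin{proof}
The derivatives of $\tilde u$ restrict to derivatives of $u$. Conversely, normalization maps segments to reparametrized segments, and differentiation along them gives
\begin{align*}
\delta\tilde u(\mu,x)&=u(\pi)+\langle\delta_x-\pi,\delta u(\pi)\rangle,\\
\delta^2\tilde u(\mu,x,y)&=|\mu|^{-1}\langle(\delta_x-\pi)\otimes(\delta_y-\pi),\delta^2u(\pi)\rangle .
\end{align*}
The last assertion follows from $A1=0$ and $\pi(G(\psi-\pi(\psi)))=\pi((G-\pi(h))\psi)$.
\end{proof}

\section{Approximation by cylindrical functions}\label{sec:approx}

\begin{lemma}\label{lem:S}
There are operators $S_n\psi=\sum_i\psi(z^n_i)\varphi^n_i$, where the sum is finite, $0\le\varphi^n_i\in C^2_b$ and $\sum_i\varphi^n_i=1$, with the following properties for $j=0,1,2$.
\begin{itemize}
\item[(i)] $\|S_n\psi\|_j\le C\|\psi\|_j$, with $C$ independent of $n$.
\item[(ii)] If $\psi_n,\psi\in C^j_b$ and $\|\psi_n-\psi\|_{j,R}\to0$ for all $R$, then $\|S_n\psi_n-\psi\|_{j,R}\to0$ for all $R$.
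\end{itemize}
The same holds for $S_n^{\otimes2}$ and the norms $\|\cdot\|_{(0)}$, $\|\cdot\|_{(1)}$.
\end{lemma}

\begin{proof}
Let $\beta$ be the tensor product of $d$ centred cubic B-splines. Let $\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ near $0$, and put $\hat\psi=\chi(\cdot/n)(\psi-\psi(0))$. Define
\[
S_n\psi(x)=\psi(0)+\sum_{i\in\mathbb Z^d}\hat\psi(i/n)\,\beta(nx-i).
\]
The derivative of a B-spline is the difference of two translates of the B-spline of the next lower degree. The integer translates of each B-spline form a nonnegative partition of unity. Summation by parts therefore shows that a derivative of order at most two of the sum above is a convex combination of difference quotients of $\hat\psi$. It is thus an average of the same derivative of $\hat\psi$ over points within distance $C/n$ of $x$. This gives (i) and (ii). For $S_n^{\otimes2}$, apply the argument in each variable.
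\end{proof}

The adjoint $S_n^*\mu=\sum_i\mu(\varphi^n_i)\delta_{z^n_i}$ preserves mass, and $S_n^*\mu_n\to\mu$ whenever $\mu_n\to\mu$. For $u\in\DD^j$, the function $u_n=u\circ S_n^*$ satisfies
\begin{equation}\label{cyl}
\delta u_n(\mu)=S_n\delta u(S_n^*\mu),\qquad\delta^2u_n(\mu)=S_n^{\otimes2}\delta^2u(S_n^*\mu).
\end{equation}
Suppose that $[u]_j\le w^k$. Then $u_n\in\DD^2$, $[u_n]_2\le C_nw^k$, and $[u_n]_j\le Cw^k$ uniformly in $n$. The functions entering $[u_n]_j$ converge continuously to those of $u$.

\section{The equations of nonlinear filtering}\label{sec:filt}

\begin{hypotheses}
Throughout, $f,a,\bs,h$ are bounded and uniformly continuous on $[0,T]\times\R^d$, and $a$ is symmetric and nonnegative. For existence we assume in addition one of the following.
\begin{itemize}
\item[(D)] $a\ge\lambda I$ for some $\lambda>0$, and there is a Dini modulus $\omega$ such that $|c(t,x)-c(t,y)|\le\omega(|x-y|)$ for $c=f,a,\bs,h$.
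\item[(S)] $a=\sigma\sigma^\top$, and $f,\sigma,\bs,h$ are bounded and continuous together with their first two derivatives in $x$.
\end{itemize}
\end{hypotheses}

Coefficients in $C_b^\infty([0,T]\times\R^d)$ are called \emph{smooth}. Smooth coefficients satisfying (D) also satisfy (S), with $\sigma=a^{1/2}$. Under (D), a constant is \emph{structural} if it depends only on $d,m,T,\lambda,\omega$, the supremum norms of the coefficients, and the exponent $k$ when one is present.

A \emph{solution} of \eqref{Z} starting from $(s,\mu)$ is a continuous adapted $\M$-valued process with $\rho_s=\mu$ that satisfies \eqref{Z} for all $\psi\in C_b^2$. It may be defined on any filtered probability space carrying a Brownian motion $Y$. Solutions of \eqref{KS} are defined in the same way.

Solutions exist under the standing assumptions. Indeed, take a weak solution of
\begin{equation}\label{XL}
\mathrm dX_t=(f-\bs h)\de t+\sigma\de W_t+\bs\de Y_t,\qquad\mathrm dL_t=L_t\,h\cdot\mathrm dY_t,\quad L_s=1,
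\end{equation}
where $W,Y$ are independent Brownian motions and $X_s$ has law $\mu/|\mu|$. Then $\rho_t(\psi)=|\mu|\,\E[L_t\psi(X_t)\mid\mathcal F^Y_t]$ is a solution; see \cite[Chapters 2 and 3]{BC}.

For any solution, $\mathrm d|\rho_t|=\rho_t(h)\cdot\mathrm dY_t$ and $|\rho_t(h)|\le\|h\|_0|\rho_t|$. Hence $|\rho_t|$ is $|\mu|$ times a stochastic exponential with bounded integrand. For both cones $\MM$ and every $k$ we obtain
\begin{equation}\label{mom}
\E\sup_{s\le t\le T}w(\rho_t)^k\le C_k\,w(\mu)^k .
\end{equation}
In Sections \ref{sec:ito} and \ref{sec:Z}, $\MM$ is $\M$ or $\M_*$.

\section{It\^o formula and dependence on the initial point}\label{sec:ito}

\subsection{It\^o formula for the sum of two filters}
Let $(A^0,G^0)$ be the operators of a second set of coefficients. For a regular function $U$ define
\begin{equation}\label{F}
\begin{aligned}
q(r,\nu,z)&=\nu\big(G_r\,\delta^2U(r,\nu,z,\cdot)\big)\in\R^m,\\
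F(r,\nu)&=(A_r-A^0_r)\,\delta U(r,\nu)+(G_r-G^0_r)\cdot q(r,\nu).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:ito}
Let $U$ be regular on $[s,t]$. Let $\rho$ and $\gamma$ solve the Zakai equations with operators $(A,G)$ and $(A^0,G^0)$, driven by the same $Y$, with $\rho_s\in\MM$. Then $\nu=\rho+\gamma$ satisfies
\begin{multline*}
\E U(t,\nu_t)-U(s,\nu_s)=\E\int_s^t\Big\{(\partial_r+\LL_r)U(r,\nu_r)-\gamma_r\big(F(r,\nu_r)\big)\\
+\tfrac12\gamma_r\otimes\gamma_r\big((G-G^0)_x\cdot(G-G^0)_y\,\delta^2U(r,\nu_r)\big)\Big\}\de r .
\end{multline*}
\end{proposition}

\begin{proof}
The process $\nu_r(\psi)$ has drift $\nu_r(A\psi)-\gamma_r((A-A^0)\psi)$ and diffusion coefficient $\nu_r(G\psi)-\gamma_r((G-G^0)\psi)$. The function $U(r,S_n^*\nu)$ is a $C^{1,2}$ function of $r$ and of the finitely many nonnegative numbers $\nu(\varphi^n_i)$. Apply the classical It\^o formula, first translating these numbers into the open orthant and then removing the translation. By \eqref{mom} the stochastic integral is a martingale. By \eqref{cyl} and the symmetry of $\delta^2U$, we obtain the stated identity for $U(r,S_n^*\cdot)$. It passes to the limit by Lemma \ref{lem:S}, \eqref{mom} and dominated convergence.
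\end{proof}

\subsection{Differentiability with respect to the initial point}
Assume (S). On the product Wiener space of $(W,Y)$, let $(X^{s,x},L^{s,x})$ be the strong solution of \eqref{XL} with $X_s=x$. For every finite $p$, the map $(s,t,x)\mapsto(X^{s,x}_t,L^{s,x}_t)\in L^p$ is continuous and has two continuous derivatives in $x$. These derivatives and $L$ are bounded in $L^p$ \cite[Chapter 2]{Kr}. Writing $\E^W$ for integration in $W$ only, set
\begin{align*}
Z_{s,t}(x)\psi&=\E^W\big[L^{s,x}_t\psi(X^{s,x}_t)\big],\qquad\rho^{s,\mu}_t=\int Z_{s,t}(x)\,\mu(\mathrm dx),\\
\Lambda_{s,t}(x)\psi&=D_x\big(Z_{s,t}(x)\psi\big)=\E^W\big[\psi(X_t)DL_t+L_t(DX_t)^\top D\psi(X_t)\big].
\end{align*}
Then $\rho^{s,\mu}$ solves \eqref{Z}. It is Markov by the flow property, and $\rho^{s,\mu}_t$ is continuous in probability in $(s,t,\mu)$. The random linear map $\Lambda_{s,t}(x)$ on $C_b^1$ is continuous under bounded pointwise convergence of $(\psi,D\psi)$.

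To estimate $\Lambda$ by structural constants we use the following deterministic lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:det}
Let $\EE_r=\frac12\Sigma:D^2+b\cdot D+V$ be an operator on $\R^N$ with $\Sigma\ge\lambda I$. Suppose that its coefficients are smooth, are bounded by $K\ge1$, and have spatial modulus $K\omega$, where $\omega$ is Dini. Let $Q_{s,t}\varphi$ solve $(\partial_s+\EE_s)Q_{s,t}\varphi=0$ with $Q_{t,t}\varphi=\varphi$, and let $P(s,x;t,z)$ be the kernel of $Q_{s,t}$. Put $\tau=t-s$. The following hold with constants depending only on $N,T,\lambda,K,\omega$.
\begin{itemize}
\item[(a)] $\|Q_{s,t}\varphi\|_2\le C\|\varphi\|_2$.
\item[(b)] $|D_x^2P(s,x;t,z)|\le C\tau^{-1}E_\tau(x-z)$, where $E_\tau(y)=\tau^{-N/2}(1+|y|/\sqrt\tau)^{-N-6}$.
\item[(c)] If the coefficients of two such operators differ by at most $\eps$, then $\|(Q_{s,t}-Q'_{s,t})\varphi\|_2\le o(1)\|\varphi\|_2$ as $\eps\to0$, uniformly in $s\le t$.
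\end{itemize}
\end{lemma}

Consider two smooth sets of coefficients satisfying (D), with kernels $Z$ and $Z'$. Apply It\^o's formula to two solutions of \eqref{XL} having the same $Y$ and independent copies of $W$. This gives
\begin{equation}\label{two}
\E\big[Z_{s,t}(x)\psi\;Z'_{s,t}(y)\psi\big]=Q_{s,t}(\psi\otimes\psi)(x,y),\qquad\EE=A_x+A'_y+G_x\cdot G'_y .
\end{equation}
The diffusion matrix of $\EE$ is
\[
\begin{pmatrix}a(x)&0\\0&a'(y)\end{pmatrix}+\begin{pmatrix}\bs(x)\\\bs'(y)\end{pmatrix}\begin{pmatrix}\bs(x)\\\bs'(y)\end{pmatrix}^{\!\top}\ge\lambda I .
\]
The other coefficients of $\EE$ are sums of products of the original ones. So Lemma \ref{lem:det} applies with $N=2d$ and a structural $K$.

\begin{proposition}\label{prop:key}
Assume (D), with smooth coefficients. There are structural constants $p>2$ and $C$ with the following property. For all $s\le t$ and $x$ there is a random variable $\Xi$ with $\|\Xi\|_{L^p}\le C$ such that, almost surely, for all $\psi\in C^1_b$ and $R\ge1+2|x|$,
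\begin{align}
|Z_{s,t}(x)\psi|&\le\Xi\,\big(\|\psi\|_{0,R}+R^{-1}\|\psi\|_0\big),\label{Zb}\\
|\Lambda_{s,t}(x)\psi|&\le\Xi\,(t-s)^{(i-1)/2}\big(\|\psi\|_{i,R}+R^{-1}\|\psi\|_i\big),\qquad i=0,1.\label{Lb}
\end{align}
\end{proposition}

\begin{proof}
If $s=t$, then $\Lambda\psi=D\psi(x)$ and there is nothing to prove. Let $\tau=t-s>0$ and $\Gamma(z)=\tau^{-d/2}(1+|z-x|/\sqrt\tau)^{-d-3}$.

\emph{First step: second moments.} By \eqref{two} with $Z'=Z$,
\[
\E|\Lambda\psi|^2=\sum_l\partial_{x_l}\partial_{y_l}Q_{s,t}(\psi\otimes\psi)(x,x).
\]
Since $E_\tau(x-z,x-z')\le\Gamma(z)\Gamma(z')$, parts (a) and (b) of Lemma \ref{lem:det} give, for $p=2$,
\begin{equation}\label{Lp}
\|\Lambda1\|_{L^p}\le C,\qquad\|\Lambda\psi\|_{L^p}\le C\tau^{-1/2}\int|\psi|\,\Gamma\de z\quad(\psi\in C_b^2).
\end{equation}

\emph{Second step: higher moments.} Choose a structural $\alpha>1$ such that $a^\alpha=a-(\alpha^2-1)\bs\bs^\top\ge\frac\lambda2I$. Let $Z^\alpha$ and $\Lambda^\alpha$ correspond to the coefficients $(f,a^\alpha,\alpha\bs,\alpha h)$, whose operators are $(A,\alpha G)$.

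For a smooth deterministic $e$ put $M(e)=\exp(\int_0^Te\cdot\mathrm dY-\frac12\int_0^T|e|^2)$. By It\^o's formula, $\E[M(e)Z_{s,t}(x)\psi]=v(s,x)$, where
\[
(\partial_r+A_r+e(r)\cdot G_r)v=0,\qquad v(t)=\psi .
\]
The same equation represents $\E[M(e/\alpha)Z^\alpha_{s,t}(x)\psi]$. Let $O$ be the Ornstein--Uhlenbeck operator on the Wiener space of $Y$ that multiplies the $n$-th chaos by $\alpha^{-n}$. It is self-adjoint, and $OM(e)=M(e/\alpha)$. The variables $M(e)$ are total in $L^2$, so $Z\psi=O(Z^\alpha\psi)$. Differentiating in $x$ gives $\Lambda\psi=O(\Lambda^\alpha\psi)$.

By Nelson's theorem, $O$ is a contraction from $L^2$ to $L^p$ for $p=1+\alpha^2$ \cite[Theorem 1.4.1]{Nu}. The first step, applied to $\Lambda^\alpha$, now proves \eqref{Lp} for this $p$.

\emph{Third step: a bound for all $\psi$ at once.} By \eqref{Lp}, $\Lambda$ extends to a bounded operator from $L^1(\Gamma\,\mathrm dz)$ to the reflexive space $L^p$. By the Dunford--Pettis theorem \cite[Chapter III]{DU}, there is a measurable random field $\zeta$ such that
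\[
\Lambda\psi=\int\zeta(z)\psi(z)\de z,\qquad\|\zeta(z)\|_{L^p}\le C\tau^{-1/2}\Gamma(z).
\]
The identity holds almost surely for all $\psi$ in a countable dense subset of $C_c^\infty$. Both sides are continuous under bounded pointwise convergence of $(\psi,D\psi)$, so it holds almost surely for all $\psi\in C_b^1$. Put
\[
\Xi=Z\big(1+2|\cdot-x|\big)+|\Lambda1|+\int|\zeta(z)|\,(\sqrt\tau+|z-x|)(1+2|z-x|)\de z .
\]
The first term is bounded in $L^p$ because the coefficients in \eqref{XL} are bounded. The last one is bounded in $L^p$ by Minkowski's inequality. For $|z|>R$ we have $1\le2|z-x|/R$. This gives \eqref{Zb} and the case $i=0$ of \eqref{Lb}. For $i=1$ use in addition
\[
\Lambda\psi=\psi(x)\Lambda1+\int\zeta(z)\big(\psi(z)-\psi(x)\big)\de z .\qedhere
\]
\end{proof}

Applying \eqref{Lb} in each variable, we obtain, for $R\ge1+2|x|+2|y|$ and $i=0,1$,
\begin{equation}\label{tensor}
\big|(\Lambda_{s,t}(x)\otimes\Lambda_{s,t}(y))\Psi\big|\le C\,\Xi\,\Xi'\,(t-s)^{i-1}\big(\|\Psi\|_{(i),R}+R^{-1}\|\Psi\|_{(i)}\big).
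\end{equation}
Analogous bounds hold when one or both factors are replaced by $Z$. The exceptional set does not depend on $\Psi$, so $\Psi$ may be random.

\begin{proposition}\label{prop:stab}
Consider a uniformly convergent sequence of smooth coefficients satisfying (D) with the same $\lambda$ and $\omega$. Let $(s_n,t_n,x_n,\mu_n)\to(s,t,x,\mu)$, with $s_n\le t_n$ and $\mu_n,\mu\in\MM$.
\begin{itemize}
\item[(i)] For $\psi\in C_b^2$, both $Z^n_{s_n,t_n}(x_n)\psi$ and $\Lambda^n_{s_n,t_n}(x_n)\psi$ converge in $L^2$.
\item[(ii)] $\rho^n:=\int Z^n_{s_n,t_n}(z)\mu_n(\mathrm dz)$ converges in probability in $\MM$. If $s=t$, the limit is $\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Q^{nl}$ be the operator in \eqref{two} for the $n$-th and $l$-th sets of coefficients, and put
\[
\Delta=(Q^{nn}-Q^{nl}-Q^{ln}+Q^{ll})_{s,t}(\psi\otimes\psi).
\]
Then $\E|Z^n\psi-Z^l\psi|^2=\Delta(x,x)$ and $\E|\Lambda^n\psi-\Lambda^l\psi|^2=\sum_i\partial_{x_i}\partial_{y_i}\Delta(x,x)$. By Lemma \ref{lem:det}(c), the bounded continuous $L^2$-valued functions $Z^n\psi$ and $\Lambda^n\psi$ converge uniformly in $(s,t,x)$. This proves (i).

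It also shows that $\rho^n(\psi)$ converges in $L^2$, with limit $\mu(\psi)$ if $s=t$. The masses of $\rho^n$ are bounded in $L^1$, and
\[
\E\rho^n(|z|>R)\le\mu_n(|z|>R/2)+C|\mu_n|/R .
\]
So the laws of $\rho^n$ are tight in $\M$. Countably many functions in $C^2_b$ determine the weak topology, and therefore $\rho^n$ converges in probability in $\M$. By \eqref{mom} the limit lies in $\MM$.
\end{proof}

\section{The Kolmogorov equation for the Zakai equation}\label{sec:Z}

\begin{definition}\label{def:sol}
A \emph{classical solution} of \eqref{KZ} is a function that is regular on $[0,T]$ and satisfies \eqref{KZ}. An \emph{interior solution} is a continuous function on $[0,T]\times\MM$ with $|u|\le Cw^k$ and $u(T)=\Phi$, which is regular on $[0,T']$ for every $T'<T$ and satisfies the equation for $s<T$. The same definitions apply to \eqref{KKS} on $\PP$.
\end{definition}

\subsection{Representation formulas and uniqueness}
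Only the standing assumptions are used in this subsection.

\begin{proposition}\label{prop:uniq}
If $u$ is an interior solution of \eqref{KZ}, and $\rho$ is any solution of \eqref{Z} starting from $(s,\mu)$, then
\begin{equation}\label{rep}
u(s,\mu)=\E\,\Phi(\rho_T).
\end{equation}
In particular, there is at most one interior solution, and at most one classical solution.
\end{proposition}

\begin{proof}
Proposition \ref{prop:ito} with $\gamma=0$ gives $u(s,\mu)=\E u(T',\rho_{T'})$. Let $T'\uparrow T$ and use \eqref{mom}.
\end{proof}

The next formula is used both for existence and for the counterexamples. Let $a^0\ge0$ and $\bs^0$ be continuous functions of time only, and put
\[
A^0=\tfrac12(a^0+\bs^0\bs^{0\top}):D^2,\qquad G^0=\bs^{0\top}D .
\]
For $\eps>0$, the Zakai equation with these operators has a solution with density
\begin{equation}\label{gam}
\gamma^{\eps,x}_r(z)=g_{\eps I+\int_s^ra^0}\Big(z-x-\int_s^r\bs^0\de Y\Big),\qquad r\ge s .
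\end{equation}

\begin{lemma}\label{lem:duh}
Let $u$ be a classical solution of \eqref{KZ}, let $\rho$ start from $(s,\mu)$, and let $F$ be given by \eqref{F} with $U=u$. For $s\le t\le T$,
\begin{equation}\label{duh}
\big(g_\eps*\delta u(s,\mu)\big)(x)=\E\big\langle\gamma^{\eps,x}_t,\delta u(t,\rho_t)\big\rangle+\E\int_s^t\big\langle\gamma^{\eps,x}_r,F(r,\rho_r)\big\rangle\de r .
\end{equation}
This identity may be differentiated in $x$ under the integrals.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:ito} to $\rho+\kappa\gamma^{\eps,x}$ and to $\rho$, subtract, and divide by $\kappa>0$. The term with $\partial_r+\LL_r$ vanishes, and the term that is quadratic in $\gamma$ is $O(\kappa)$. Let $\kappa\to0$, using \eqref{lf} and \eqref{mom}. Since $\eps>0$, the derivatives of $\gamma^{\eps,x}_r$ are bounded in $L^1(\mathrm dz)$, which justifies differentiation.
\end{proof}

\subsection{Regular coefficients and a priori estimates}

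\begin{proposition}\label{prop:S}
Assume (S), and let $\Phi\in\DD^2(\MM)$ satisfy $[\Phi]_2\le C'w^k$. Then $u(s,\mu)=\E\Phi(\rho^{s,\mu}_T)$ is a classical solution of \eqref{KZ}, and $[u(s)]_2\le C''w^k$. Moreover,
\begin{equation}\label{der}
\begin{aligned}
\delta u(s,\mu,x)&=\E\big[Z_{s,T}(x)\,\delta\Phi(\rho^{s,\mu}_T)\big],\\
\delta^2u(s,\mu,x,y)&=\E\big[(Z_{s,T}(x)\otimes Z_{s,T}(y))\,\delta^2\Phi(\rho^{s,\mu}_T)\big].
\end{aligned}
\end{equation}
A first derivative in $x$ or in $y$ replaces the corresponding factor $Z$ by $\Lambda$.
\end{proposition}

\begin{proof}
Formulas \eqref{der} follow from \eqref{lf} and the linearity of $\mu\mapsto\rho^{s,\mu}_T$. They can be written as
\[
\E\big[L^{s,x}_T\,\delta\Phi(\rho^{s,\mu}_T,X^{s,x}_T)\big]\qquad\text{and}\qquad\E\big[L^{s,x}_T\hat L^{s,y}_T\,\delta^2\Phi(\rho^{s,\mu}_T,X^{s,x}_T,\hat X^{s,y}_T)\big],
\]
where $(\hat X,\hat L)$ is driven by $Y$ and an independent copy of $W$. The measure $\rho^{s,\mu}_T$ does not depend on $x$ or $y$. We may therefore differentiate the first expression twice in $x$, and the second once in each of $x$ and $y$. Joint continuity and the bound follow from the $L^p$ properties of the flow and from \eqref{mom}.

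By the Markov property, and by Proposition \ref{prop:ito} applied to the time-independent function $u(t,\cdot)$,
\[
u(s,\mu)-u(t,\mu)=\E\int_s^t(\LL_ru(t,\cdot))(\rho^{s,\mu}_r)\de r .
\]
Letting $t\downarrow s$ shows that the continuous function $u(\cdot,\mu)$ has the continuous right derivative $-\LL_su(s,\mu)$. Hence it is of class $C^1$ and \eqref{KZ} holds.
\end{proof}

For a fixed $x$, let $\gamma^x_t$ be the Gaussian measure \eqref{gam} with $\eps=0$, $a^0(r)=a(r,x)$ and $\bs^0(r)=\bs(r,x)$. Define
\[
J_\tau(s,\mu,x)=\E\big\langle\gamma^x_{s+\tau},D^2\delta u(s+\tau,\rho^{s,\mu}_{s+\tau})\big\rangle .
\]
Under (D) and for $\tau>0$, we can integrate by parts and place both derivatives on the density of $\gamma^x_{s+\tau}$.

\begin{proposition}\label{prop:apriori}
In Proposition \ref{prop:S}, suppose that the coefficients are smooth and satisfy (D), and that $[\Phi]_j\le w^k$ for some $j\in\{0,2\}$. Then, with a structural constant,
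\begin{equation}\label{est}
[u(s)]_0\le Cw^k,\qquad[u(s)]_2\le C(T-s)^{j/2-1}w^{k+1}.
\end{equation}
Moreover, for $\tau\le T-s$ if $j=2$, and for $\tau\le(T-s)/2$ if $j=0$,
\begin{equation}\label{err}
|D^2\delta u(s,\mu,x)-J_\tau(s,\mu,x)|\le C\,\Theta(\tau)(T-s)^{j/2-1}w(\mu)^{k+1}.
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{Zb}, \eqref{Lb} and \eqref{tensor}, with $i=j/2$, into \eqref{der} and its derivatives. Since $p>2$, H\"older's inequality and \eqref{mom} give $\E[\Xi\,\Xi'w(\rho_T)^k]\le Cw(\mu)^k$. This proves the first bound in \eqref{est}, and also
\begin{equation}\label{low}
\|\delta u(s,\mu)\|_1+\|\delta^2u(s,\mu)\|_{(1)}\le C(T-s)^{j/2-1}w(\mu)^k .
\end{equation}

It remains to estimate $H(s)=\sup_\mu\|\delta u(s,\mu)\|_2/w(\mu)^{k+1}$. This function is bounded by Proposition \ref{prop:S}. Fix $x$ and freeze $a^0,\bs^0$ at $x$. With $c=a+\bs\bs^\top$, we then have
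\[
F(z)=\tfrac12(c(z)-c(x)):D^2\delta u(z)+f(z)\cdot D\delta u(z)+(\bs(z)-\bs(x))^\top D\cdot q(z)+h(z)\cdot q(z).
\]
Also $\|q(r,\nu)\|_1\le C|\nu|\,\|\delta^2u(r,\nu)\|_{(1)}$. By \eqref{low},
\[
|F(r,\nu,z)-F(r,\nu,x)|\le C\,\omega(|z-x|)\big(H(r)+(T-r)^{j/2-1}\big)w(\nu)^{k+1}.
\]
The kernel $D^2\gamma^{\eps,x}_r$ has integral zero. Since $a^0\ge\lambda I$ and $\theta$ is nonincreasing,
\[
\int|D^2\gamma^{\eps,x}_r(z)|\,\omega(|z-x|)\de z\le C\theta(r-s)\Big(1+(r-s)^{-1/2}\Big|\int_s^r\bs^0\de Y\Big|\Big).
\]
The last factor is bounded in $L^2$. Differentiate \eqref{duh} twice, keeping the frozen coefficients fixed, and evaluate at $x$. Apply the Cauchy--Schwarz inequality and \eqref{mom}, and let $\eps\to0$. We obtain
\begin{equation}\label{freeze}
|D^2\delta u(s,\mu,x)-J_\tau|\le Cw(\mu)^{k+1}\int_s^{s+\tau}\theta(r-s)\big(H(r)+(T-r)^{j/2-1}\big)\de r .
\end{equation}

If $j=2$, take $\tau=T-s$, so that $|J_\tau|\le Cw^k$. Then $H(s)\le C+C\int_s^T\theta(r-s)H(r)\de r$, and Gronwall's lemma gives $H\le C$.

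If $j=0$, take $\tau=\kappa(T-s)$ with $\kappa\le\frac12$. Integration by parts gives $|J_\tau|\le C\tau^{-1}w^k$. The finite number $H_*=\sup_s(T-s)H(s)$ therefore satisfies
\[
H_*\le C/\kappa+C\Theta(\kappa T)(1+H_*).
\]
Choosing $\kappa$ small gives $H_*\le C$. This proves \eqref{est}, and \eqref{err} follows from \eqref{freeze}.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:Z}
Let $\MM$ be $\M$ or $\M_*$.
\begin{itemize}
\item[(i)] Under (D) or (S), equation \eqref{KZ} has a unique classical solution for every $\Phi\in\DD^2(\MM)$.
\item[(ii)] Under (D), it has a unique interior solution for every $\Phi\in\DD^0(\MM)$.
\end{itemize}
The solution is given by \eqref{rep}. Under (D), if $\Phi\in\DD^j(\MM)$ and $[\Phi]_j\le w^k$, it satisfies \eqref{est} with a structural constant.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:uniq} and \ref{prop:S}, only existence under (D) remains to be proved. Let $[\Phi]_j\le w^k$ and $i=j/2$. Extend the coefficients as constants in time outside $[0,T]$, and mollify them in $(t,x)$. This gives smooth coefficients that converge uniformly and satisfy (D) with the same $\lambda$ and $\omega$. Let $u^n$ be the classical solution with the $n$-th coefficients and terminal datum $\Phi_n=\Phi\circ S_n^*$. Estimates \eqref{est} and \eqref{err} hold uniformly in $n$.

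We claim that the functions entering $[u^n]_2$ converge continuously, for $s\le T$ if $j=2$ and for $s<T$ if $j=0$. We also claim that those entering $[u^n]_0$ converge continuously for $s\le T$. Fix a sequence $(s_n,\mu_n,x_n,y_n)\to(s,\mu,x,y)$.

\emph{First step: all derivatives except $D^2\delta u^n$.} We treat $D_xD_y\delta^2u^n$. By Proposition \ref{prop:stab}, the solution $\rho^n_T$ starting from $(s_n,\mu_n)$ converges in probability to some $\bar\rho$. Put
\[
\Psi_n=\delta^2\Phi_n(\rho^n_T),\qquad\Psi=\delta^2\Phi(\bar\rho),\qquad\mathcal T_n=\Lambda^n_{s_n,T}(x_n)\otimes\Lambda^n_{s_n,T}(y_n).
\]
We must show that $\E[\mathcal T_n\Psi_n]$ converges. By Section \ref{sec:approx}, $\|\Psi_n-\Psi\|_{(i),R}\to0$ in probability for every $R$. By \eqref{tensor}, for large $n$ and $R$,
\[
|\mathcal T_n(\Psi_n-S_l^{\otimes2}\Psi)|\le C\,\Xi_n\Xi'_n\Big(\|\Psi_n-S_l^{\otimes2}\Psi\|_{(i),R}+\frac{w(\rho^n_T)^k+w(\bar\rho)^k}{R}\Big),
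\]
where $C$ depends on $T-s$ if $j=0$. Choose first $R$ and then $l$ large. The right-hand side is then as small as we wish in probability, for all large $n$.

For fixed $l$, the function $S_l^{\otimes2}\Psi$ is a finite combination of the deterministic functions $\varphi^l_\alpha\otimes\varphi^l_\beta$, with random coefficients that do not depend on $n$. So $\mathcal T_nS_l^{\otimes2}\Psi$ converges in probability by Proposition \ref{prop:stab}(i). Hence $\mathcal T_n\Psi_n$ is Cauchy in probability. As $p>2$, it is bounded in $L^{p'}$ for some $p'>1$, and its expectation converges.

The same argument applies to $u^n$, $\delta u^n$, $D\delta u^n$, $\delta^2u^n$, $D_x\delta^2u^n$ and $D_y\delta^2u^n$. When there is no spatial derivative, only \eqref{Zb} is used, so $s=T$ is allowed also for $j=0$.

\emph{Second step: $D^2\delta u^n$.} Let $s<T$ and fix $0<\tau<(T-s)/2$. Integration by parts gives
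\[
J^n_\tau(s_n,\mu_n,x_n)=\E\int D^2\gamma^{n,x_n}_{s_n+\tau}(z)\,\delta u^n(s_n+\tau,\rho^n_{s_n+\tau},z)\de z .
\]
The means of these Gaussian densities converge in probability, and their covariances converge to a nondegenerate matrix. The measures $\rho^n_{s_n+\tau}$ converge in probability, and $\delta u^n$ converges continuously by the first step. With \eqref{est} and \eqref{mom}, it follows that $J^n_\tau(s_n,\mu_n,x_n)$ converges. By \eqref{err}, it differs from $D^2\delta u^n(s_n,\mu_n,x_n)$ by $O(\Theta(\tau))$, uniformly in $n$. Since $\tau$ is arbitrarily small, the latter sequence is Cauchy.

If $s=T$ and $j=2$, use \eqref{err} with $\tau_n=T-s_n\to0$. In this case $\gamma^{n,x_n}_T\to\delta_x$ and $\rho^n_T\to\mu$ in probability. Thus
\[
J^n_{\tau_n}=\E\big\langle\gamma^{n,x_n}_T,D^2\delta\Phi_n(\rho^n_T)\big\rangle\longrightarrow D^2\delta\Phi(\mu,x).
\]
The claims are proved.

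\emph{Third step: the equation.} Let $u=\lim u^n$. All the limits above are jointly continuous and satisfy \eqref{est}. They are the corresponding derivatives of $u$, by locally uniform convergence in space and by dominated convergence in \eqref{lf}. Dominated convergence also lets us pass to the limit in
\[
u^n(s,\mu)-u^n(t,\mu)=\int_s^t\LL^n_ru^n(r,\mu)\de r,
\]
where $t<T$ if $j=0$. Since $\LL_ru(r,\mu)$ is jointly continuous and has polynomial growth, so does $\partial_su=-\LL_su$. Finally, $u(T)=\lim\Phi_n=\Phi$.
\end{proof}

\section{The Kolmogorov equation for the Kushner--Stratonovich equation}\label{sec:KS}

\begin{theorem}\label{thm:KS}
Under (D) or (S), equation \eqref{KKS} has a unique classical solution for every $\Phi\in\DD^2(\PP)$. Under (D), it has a unique interior solution for every $\Phi\in\DD^0(\PP)$. In both cases
\[
u(s,\pi)=\E\,\Phi(\Pi_T)
\]
for every solution $\Pi$ of \eqref{KS} starting from $(s,\pi)$. Under (D), for $\Phi\in\DD^j(\PP)$ and with a structural constant,
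\[
\sup_\PP\,[u(s)]_2\le C(T-s)^{j/2-1}\sup_\PP\,[\Phi]_j .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:hom}, $\tilde\Phi\in\DD^j(\M_*)$ and $[\tilde\Phi]_j\le Cw\sup_\PP[\Phi]_j$. Let $U$ be the solution of \eqref{KZ} on $\M_*$ with datum $\tilde\Phi$. By \eqref{rep} and the linearity of \eqref{Z}, $U$ is homogeneous of degree one. By Lemma \ref{lem:hom}, its restriction to $\PP$ solves \eqref{KKS}, and the estimate follows from \eqref{est}. Conversely, the homogeneous extension of any solution of \eqref{KKS} solves \eqref{KZ}, so it equals $U$.

Let $(\Pi,I)$ solve \eqref{KS} under $\mathbb P$. We use the usual change of measure
\[
Y_t=I_t+\int_s^t\Pi_r(h)\de r,\quad M_t=\exp\Big(\int_s^t\Pi_r(h)\cdot\mathrm dI_r+\tfrac12\int_s^t|\Pi_r(h)|^2\de r\Big),\quad\mathrm d\mathbb Q=M_T^{-1}\mathrm d\mathbb P .
\]
Under $\mathbb Q$, the process $Y$ is a Brownian motion and, by It\^o's formula, $M\Pi$ solves \eqref{Z}. Hence $u(s,\pi)=\E^{\mathbb Q}[M_T\Phi(\Pi_T)]=\E^{\mathbb P}\Phi(\Pi_T)$.
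\end{proof}

\begin{remark}\label{rem:M2}
In \cite{M1} the functions are defined only on measures with finite second moment, with the weak topology. Theorems \ref{thm:Z} and \ref{thm:KS} hold in that setting with the same proofs. Indeed, $S_n^*\mu$ and the Gaussian measures \eqref{gam} have finite second moments. When $\mu$ has a finite second moment, so do the solutions of \eqref{Z} and the limits in Proposition \ref{prop:stab}, by the bound $\E\rho_t(|z|^2)\le C\mu(1+|z|^2)$ and Fatou's lemma.
\end{remark}

\section{Optimality of the hypotheses}\label{sec:sharp}

\subsection{The Dini condition}
Let $m=1$, $\phi(x)=\sin(1+x_1)$ and $\Phi(\pi)=\frac12\pi(\phi)^2$. On $\M$ we use the bounded datum $\chi_0(|\mu|)\tilde\Phi(\mu)$, where $\chi_0\in C_c^\infty(0,\infty)$ equals $1$ near $1$.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, let $\omega$ be a modulus that is not Dini, and select one of $f,a,\bs,h$. There are bounded uniformly continuous coefficients, with $a\ge\frac12I$, such that:
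\begin{itemize}
\item[(i)] the selected coefficient has spatial modulus $C\omega$, and the other three are smooth;
\item[(ii)] neither \eqref{KZ} nor \eqref{KKS} has a classical solution with the above data on any interval $[T',T]$, $T'<T$.
\end{itemize}
If $d\ge2$, the coefficients can be chosen independent of time.
\end{theorem}

\begin{proof}
\emph{First step: the perturbation.} We construct a uniformly continuous function $\eta(t,x)$ supported in $|x|\le1$, with $|\eta|\le\frac12$, $\eta(T,0)=0$ and spatial modulus $C\omega$. It will have the following property. For a second derivative $\partial^2=\partial_i\partial_l$, and for times $s<T$ arbitrarily close to $T$,
\begin{equation}\label{sign}
\eta(s+r,\cdot)\,\partial^2g_{r+\eps}\ge0\quad(\eps\ge0),\qquad\int_{B_{\sqrt r}}\eta(s+r,z)\,\partial^2g_r(z)\de z\ge c\,\frac{\omega(\sqrt r)}r
\end{equation}
for all small $r>0$, with some $c>0$.

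Let $\chi\in C_c^\infty(B_1;[0,1])$ equal $1$ near $0$, and let $c_0>0$ be small. For $d\ge2$ take the classical profile
\[
\eta(x)=c_0\,\chi(x)\,\omega(|x|)\,\frac{x_1x_2}{|x|^2},\qquad\partial^2=\partial_1\partial_2 .
\]
Then \eqref{sign} follows from $\partial_1\partial_2g_r(z)=r^{-2}z_1z_2\,g_r(z)$.

For general $d$, put $s_n=T-2^{-n}$ for large $n$, and define
\[
\eta(s_n+r,x)=-c_0\,\omega(\sqrt r)\,\chi(x/\sqrt r)\,\min\{1,2-2^{n+2}r\},\qquad0<r\le2^{-n-1},
\]
with $\eta=0$ at all other times. Take $\partial^2=\partial_1^2$ and $s=s_n$. Then \eqref{sign} holds because $\partial_1^2g_{r+\eps}\le0$ on $B_{\sqrt r}$. In both cases the bound on the modulus follows from the concavity of $\omega$.

\emph{Second step: the coefficients.} Start from $f=0$, $a=I$, $\bs=0$, $h=\phi$, and change the selected coefficient as in the table below. By Lemma \ref{lem:hom}, it suffices to rule out a classical solution $u$ of \eqref{KZ}, on $\M$ or $\M_*$, whose datum equals $\tilde\Phi$ near $\PP$. Suppose that there is one.

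With $A^0=\frac12\Delta$ and $G^0=0$, formula \eqref{F} reads $F=\eta R+\phi q$, where $R(t,\nu,z)$ is the jointly continuous function in the second column:
\[
\begin{array}{l|l|l}
\text{coefficient}&R&R(T,\pi,0)\\ \hline
f=\eta e_1&\partial_1\delta u&\frac12\cos1\\[2pt]
a=I+\eta e_1e_1^\top&\frac12\partial_1^2\delta u&-\frac14\sin1\\[2pt]
\bs=\eta e_1&\partial_1q+\frac12\eta\,\partial_1^2\delta u&\frac14\cos1\\[2pt]
h=\phi+\eta&q&\frac14(\sin1-\frac12)
\end{array}
\]
Here $\pi=\frac12(\delta_y+\delta_{y'})$, where $|y|,|y'|>1$, $\phi(y)=0$ and $\phi(y')=1$. The third column follows from $\delta\tilde\Phi(\pi,z)=\frac12\phi(z)-\frac18$ and $q(T,\pi,z)=\frac14(\phi(z)-\frac12)$. None of its entries is zero.

\emph{Third step: divergence.} Choose $s$ as in \eqref{sign}, so close to $T$ that $R(s,\pi,0)\ne0$. Let $\rho$ start from $(s,\pi)$. The function $\bar R(r,z)=\E R(s+r,\rho_{s+r},z)$ is bounded and continuous. For small $\tau>0$, it therefore has constant sign and is bounded away from zero on $[0,\tau]\times B_{\sqrt\tau}$.

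Apply $\partial^2$ to \eqref{duh} with $t=s+\tau$, evaluate at $x=0$, and let $\eps\to0$. The left-hand side and the first term on the right stay bounded. So does the contribution of $\phi q$, because this function is Lipschitz in $z$ and $r^{-1/2}$ is integrable. So does the contribution of $\eta R$ from $|z|>\sqrt\tau$. Hence
\[
\int_0^\tau\int_{B_{\sqrt\tau}}\partial^2g_{r+\eps}(z)\,\eta(s+r,z)\,\bar R(r,z)\de z\de r
\]
stays bounded. The integrand has constant sign. By \eqref{sign} and Fatou's lemma, $\int_0^\tau\omega(\sqrt r)r^{-1}\de r<\infty$, which is a contradiction.
\end{proof}

\begin{remark}
Without ellipticity, $C^2$ in (S) cannot be replaced by $C^{1,1}$. Take $d=1$, $a=\bs=h=0$, $f(x)=(x^+)^2$ near $0$, and $\Phi(\mu)=\mu(\psi)$ with $\psi(x)=x$ near $0$. By \eqref{rep}, a solution would satisfy $\delta u(s,\mu,x)=x/(1-(T-s)x^+)$ near $x=0$. This is not of class $C^2$ for $s<T$.
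\end{remark}

\subsection{The class of solutions}
The following example shows that $D^2\delta u$ must be allowed to grow with the mass, and that bounds on $D_x^2\delta^2u$ must be left out. Both terminal data belong to the class $\mathrm{C^2_L}$ of \cite{M1}.

\begin{proposition}\label{prop:class}
Let $d=m=T=1$, $a=1$ and $f=\bs=0$. There is a bounded Lipschitz function $h$ for which the solution of \eqref{KZ} has the following properties.
\begin{itemize}
\item[(i)] If $\Phi(\mu)=-\cos|\mu|$, then $D^2\delta u(0,\cdot,\cdot)$ is unbounded.
\item[(ii)] For some $\psi\in C_b^2(\R)$ and $\Phi(\mu)=\psi(|\mu|)$, the second difference quotients in $x$ of $\delta^2u(0,\mu,x,y)$ are unbounded over $\mu\in\PP$ and $x,y\in\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $h_0(x)=(1-|x|)^+$. For $r\in\{\frac12,\frac13,\dots\}$ put
\[
\varphi_r(x)=\frac{h_0(x/r)}{r\sqrt{\log(1/r)}},\qquad e_r(t)=(g_t*\varphi_r)(0)\asymp\frac{(t+r^2)^{-1/2}}{\sqrt{\log(1/r)}}\quad(0<t\le1).
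\]
As $r\to0$, we have $\|e_r\|_{L^2}=O(1)$, $\|e_r\|_{L^1}\to0$ and $\int_0^1e_r(t)t^{-1/2}\de t\to\infty$.

Let $(r_n)$ take each admissible value infinitely often. Choose $\eps_n\to0$, with $\eps_n^{-1}$ an integer multiple of $2\pi$, so that $\eps_n\varphi_{r_n}$ and its Lipschitz constant are bounded by $1$. Set
\[
h=h_0+\sum_n\eps_n\varphi_{r_n}(\cdot-x_n).
\]
We take $x_n\ge3n$ increasing so fast that the supports are disjoint, and that a Brownian motion started at $x_n$ meets the support of another summand before time $1$ with probability $o(\eps_n^4)$.

Here $X=x+W$, so the kernel $Z(x)=Z_{0,1}(x)$ is defined as before, and \eqref{der} follows from \eqref{rep}. Along the subsequence where $r_n=r$, we have $L^{0,x_n}_t\to1$ and $\eps_n^{-1}h(x_n+W_t)\to\varphi_r(W_t)$ in $L^4$, uniformly in $t$. Therefore, in $L^2$,
\[
\xi_n:=\frac{|Z(x_n)|-1}{\eps_n}=\int_0^1\E^W\Big[L^{0,x_n}_t\,\frac{h(x_n+W_t)}{\eps_n}\Big]\de Y_t\longrightarrow\xi:=\int_0^1e_r\de Y .
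\]
Integrating first in $Y$, we find
\[
V_r(x):=\E\big[|Z(x)|\sin\xi\big]=e^{-\|e_r\|_{L^2}^2/2}\operatorname{Im}v(0,x),
\]
where $v(t,x)=\E\exp\big(\mathrm i\int_t^1e_r(t')h(x+W_{t'}-W_t)\de t'\big)$. Both $|v-1|$ and the Lipschitz constant of $v(t,\cdot)$ are at most $C\|e_r\|_{L^1}$. Moreover,
\[
v(0,\cdot)=1+\mathrm i\int_0^1e_r(t)\,g_t*(hv(t))\de t,\qquad(g_t*h)''(0)=-2(2\pi t)^{-1/2}+O(1).
\]
It follows that $v(0,\cdot)\in C^2$ and
\[
\operatorname{Im}v_{xx}(0,0)=-\Big(\frac2{\sqrt{2\pi}}+o(1)\Big)\int_0^1e_r(t)t^{-1/2}\de t+o(1).
\]
Thus $|V_r''(0)|\to\infty$ as $r\to0$.

In case (i), along $r_n=r$,
\[
\delta u(0,\eps_n^{-1}\delta_{x_n},x)=\E\big[|Z(x)|\sin\xi_n\big]\longrightarrow V_r(x).
\]
A bound on $D^2\delta u(0,\cdot,\cdot)$ would bound the second difference quotients of all the $V_r$, which is impossible.

In case (ii),
\[
\delta^2u(0,\delta_{x_n},x,x_n)=\E\big[\psi''(1+\eps_n\xi_n)\,|Z(x)|\,|Z(x_n)|\big].
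\]
The functions $\psi_n(y)=-\eps_n^2\sin((y-1)/\eps_n)$ are bounded in $C_b^2$. With $\psi=\psi_n$, the last expression converges to $V_r(x)$ along $r_n=r$. So its second difference quotients, viewed as continuous linear functionals of $\psi\in C_b^2$, are not uniformly bounded. The Banach--Steinhaus theorem provides the required $\psi$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:det}}

For smooth coefficients, $Q_{s,t}\varphi$ is bounded in $C_b^2$ when $\varphi\in C_b^2$, and $P,DP,D^2P$ satisfy Gaussian bounds \cite{Fr}. We have to show that the constants in the lemma do not depend on the smoothness. Let $\gamma^x_{s,t}$ be the centred Gaussian density with covariance $\int_s^t\Sigma(r,x)\de r$, and put $\mathfrak g_r=g_{2Kr}$. Then
\[
|D^i\gamma^x_{s,s+r}(y)|\,(1+|y|/\sqrt r)\le Cr^{-i/2}\mathfrak g_r(y),\qquad i=0,1,2 .
\]

\emph{First step: freezing the coefficients.} Let $v$ solve $(\partial_r+\EE_r)v=0$ on $[s,s+\tau]$ and be bounded in $C_b^2$. Fix $x$ and put $F_r=(\EE_r-\frac12\Sigma(r,x):D^2)v(r)$. Then
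\[
v(s)=\gamma^x_{s,s+\tau}*v(s+\tau)+\int_s^{s+\tau}\gamma^x_{s,r}*F_r\de r,
\]
and $|F_r(x-y)-F_r(x)|\le C\omega(|y|)\|v(r)\|_{C^2(B_{|y|}(x))}$. Convolve with $g_\eps$, differentiate twice, use that the second derivatives of a Gaussian density have integral zero, and let $\eps\to0$. This gives
\begin{equation}\label{A1}
\big|D^2v(s,x)-\big(D^2\gamma^x_{s,s+\tau}*v(s+\tau)\big)(x)\big|\le C\int_0^\tau\theta(r)\int\mathfrak g_r(y)\,\|v(s+r)\|_{C^2(B_{|y|}(x))}\de y\de r .
\end{equation}

\emph{Second step: proof of (a) and (c).} Let $v(s)=Q_{s,t}\varphi$, so that $\|v(s)\|_0\le e^{KT}\|\varphi\|_0$. Take $\tau=t-s$ in \eqref{A1}, place the derivatives on $\varphi$, and bound $Dv$ by interpolation. We obtain
\[
\|v(s)\|_2\le C\|\varphi\|_2+C\int_s^t\theta(r-s)\|v(r)\|_2\de r,
\]
and Gronwall's lemma gives (a).

For (c), let $v'=Q'\varphi$. Duhamel's formula and (a) give $\|v-v'\|_0\le C\eps\|\varphi\|_2$. If $\tau\le t-s$, applying \eqref{A1} to $v$ and to $v'$ yields
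\[
\|D^2(v-v')(s)\|_0\le C\big(\Theta(\tau)+\eps/\tau\big)\|\varphi\|_2 .
\]
If $t-s<\tau$, apply \eqref{A1} on $[s,t]$ and place the derivatives on $\varphi$. This gives the bound $C(\Theta(\tau)+\eps)\|\varphi\|_2$. Choosing $\tau=\sqrt\eps$ and interpolating proves (c).

\emph{Third step: an upper bound for $P$.} Levi's identity reads
\[
P(s,x;t,z)=\gamma^z_{s,t}(x-z)+\int_s^t\!\!\int P(s,x;r,y)\,H(r,y;t,z)\de y\de r,
\]
where $H(r,y;t,z)=(\EE_r-\frac12\Sigma(r,z):D^2)\gamma^z_{r,t}(y-z)$. We have $|H|\le C\theta(t-r)\mathfrak g_{t-r}(y-z)$. Iterate the identity. The $n$-th term is bounded by
\[
C^{n+1}(1*\theta^{*n})(t-s)\,\mathfrak g_{t-s}(x-z)\le C^{n+1}e^{\beta T}\Big(\int_0^Te^{-\beta r}\theta(r)\de r\Big)^n\mathfrak g_{t-s}(x-z).
\]
For large $\beta$ these bounds are summable. The remainder tends to zero in $L^1(\mathrm dz)$ by the same estimate, because $\int P\de z\le e^{KT}$. Hence $0\le P\le C\mathfrak g_{t-s}(x-z)\le CE_{t-s}(x-z)$.

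\emph{Fourth step: proof of (b).} The number
\[
M=\sup\,(t-s)\,|D_x^2P(s,x;t,z)|\,/\,E_{t-s}(x-z)
\]
is finite by the classical Gaussian bounds. Let $\tau=t-s$ and $r\le\tau/2$. The third step and interpolation on balls of radius $\sqrt\tau$ give
\[
\|P(s+r,\cdot\,;t,z)\|_{C^2(B_{|y|}(x))}\le C(1+M)\,\tau^{-1}E_\tau(x-z)\,(1+|y|/\sqrt\tau)^{N+6}.
\]
Apply \eqref{A1} to $v=P(\cdot,\cdot\,;t,z)$ on $[s,s+\kappa\tau]$, with $\kappa\le\frac12$. By the third step, the convolution term is at most $C(\kappa\tau)^{-1}E_\tau(x-z)$. Therefore
\[
M\le C/\kappa+C\Theta(\kappa T)(1+M).
\]
Choosing $\kappa$ small gives $M\le C$. \qed

\end{document}
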